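\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{exttheo}{Theorem}
\renewcommand{\theexttheo}{\Alph{exttheo}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\YYY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Maximizers for mass-critical NLS: a short proof]
{A short proof of the Duyckaerts--Merle--Roudenko theorem on maximizers for mass-critical NLS}
\author{Claude}
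\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duyckaerts, Merle and Roudenko proved that the space-time $L^{2+4/N}$ norm has a maximizer among the solutions of the mass-critical nonlinear Schr\"odinger equation on $\RR^N$ with a given small mass. In $1D$ and $2D$ they also proved uniqueness and an explicit two-term expansion of the maximum.

We give a short proof of the whole theorem. Existence follows from a single weak limit, without profile decomposition. Uniqueness and the expansion come together from the implicit function theorem, and one Gaussian integral gives both the nondegeneracy and the constants. We also prove by elementary means the linear compactness lemma that is used, so that the theorem no longer depends on bilinear restriction theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq 1$, $p=2+\frac4N$ and $F(u)=|u|^{p-2}u$. This paper concerns small solutions of the mass-critical equation
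\begin{equation}
\label{CP}
i\partial_t u+\frac12\Delta u+\gamma F(u)=0,\qquad (t,x)\in\RR\times\RR^N,
\end{equation}
which is focusing for $\gamma=1$ and defocusing for $\gamma=-1$. We write $\|\cdot\|_r$ for the $L^r$ norm in all the variables of a function, and $\langle f,g\rangle=\int f\bar g\,dx$.

We begin with the linear flow $U(t)=e^{i\frac t2\Delta}$. Its kernel is $(2\pi it)^{-N/2}e^{i|x-y|^2/2t}$, and its norm from $L^{p'}$ to $L^p$ is at most $C|t|^{-2/p}$. Set
$$
Tf(t)=U(t)f,\qquad Kg(t)=i\int_{-\infty}^tU(t-s)g(s)\,ds.
$$
The Strichartz estimates \cite{St77,Ca03} say that $T$ is bounded from $L^2$ to $L^q_tL^r_x$ if $\frac2q+\frac Nr=\frac N2$ and $q>2$, in particular to $L^p_{t,x}$, and that $K$ is bounded from $L^{p'}_{t,x}$ to $L^p_{t,x}\cap C_b(\RR,L^2)$.

By a \emph{symmetry} we mean an element of the group of transformations
\begin{equation}
\label{sym}
\Gamma u(t,x)=e^{i\theta}\rho^{\frac N2}e^{ix\cdot\xi-i\frac t2|\xi|^2}\,u\big(\rho^2t+t_0,\,\rho(x-t\xi)+x_0\big),
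\end{equation}
where $\rho>0$, $\theta,t_0\in\RR$ and $\xi,x_0\in\RR^N$.\footnote{The Galilean shift is printed as $\frac t2\xi$ in \cite{DMR}. For the operator $\frac12\Delta$ it is $t\xi$.} Symmetries preserve the linear equation, equation \eqref{CP}, the mass and the $L^p_{t,x}$ norm. They act unitarily on $L^2$ through the rule $T(\Gamma f)=\Gamma(Tf)$. Let
$$
G_0(x)=\pi^{-\frac N4}e^{-\frac{|x|^2}2},\qquad G(t,x)=TG_0(t,x)=\pi^{-\frac N4}(1+it)^{-\frac N2}e^{-\frac{|x|^2}{2(1+it)}}.
$$
The formula for $G$ shows that the orbit of $G_0$ is
$$
\MMM=\big\{g=e^{-a|x|^2+b\cdot x+c}:\ \re a>0,\ b\in\CC^N,\ c\in\CC,\ \|g\|_2=1\big\}.
$$

\begin{exttheo}[Foschi \cite{Fo07}, see also \cite{HZ06}]
\label{T:Foschi}
Let $N\in\{1,2\}$. The maximum of $\|Tf\|_p^p$ on the unit sphere of $L^2$ is $C_S=1/\sqrt3$ if $N=1$ and $C_S=1/2$ if $N=2$. It is attained exactly on $\MMM$.
\end{exttheo}

Solutions of \eqref{CP} are taken in $C(\RR,L^2)\cap L^p_{t,x}$. In this class the mass is conserved, and each small datum has a unique solution, which satisfies $\|u\|_p\leq C_0\|u(0)\|_2$ (see \cite{CW90,Ca03}). For small $\delta>0$, let
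$$
I(\delta)=\sup\big\{\|u\|_p^p:\ u\text{ solves \eqref{CP}},\ \|u(0)\|_2=\delta\big\}.
$$
Our purpose is a short proof of the main theorem of \cite{DMR}.

\begin{theo}[Duyckaerts, Merle, Roudenko]
\label{T:main}
Let $N\geq1$ and $\gamma=\pm1$. For every sufficiently small $\delta>0$, the supremum $I(\delta)$ is attained. If $N\in\{1,2\}$, any two maximizers differ by a symmetry \eqref{sym}, and
\begin{equation}
\label{expansion}
I(\delta)=C_S\delta^{2+\frac4N}+\gamma D_N\delta^{2+\frac8N}+\OOO\big(\delta^{2+\frac{12}N}\big)\quad\text{as }\delta\to0,
\end{equation}
with
$$
D_1=\frac1\pi\sum_{k\geq1}\frac{(2k)!}{k\,9^k(k!)^2},\qquad D_2=\frac1{2\pi}\ln\frac43.
$$
\end{theo}

\begin{remark}
Uniqueness is stated in \cite{DMR} up to \eqref{sym} and the pseudo-conformal inversion. We never use the inversion. This avoids a delicate point: the one-sided limits at $t=0$ of an inverted solution come from the two scattering states of the original one, and there is no general reason for them to match.
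\end{remark}

\begin{remark}
In $1D$ and $2D$ we find that $\delta^{-p}I(\delta)$ is a smooth function of $\gamma\delta^{4/N}$ near $0$. Thus \eqref{expansion} continues to every order.
\end{remark}

The existence proof in \cite{DMR} combines linear and nonlinear profile decompositions, long time perturbation theory and the superadditivity of $I$. The expansion is obtained there by modulation and two successive estimates on the maximizer, and uniqueness by a further linearization. Negro \cite{Ne20} adapted this scheme to the cubic wave equation. We borrow from his paper the idea of labelling solutions by their data at $t=-\infty$, on which the symmetries act linearly.

With this labelling, existence reduces to two properties of the functional, both read off from the contraction estimate. The functional grows faster than the mass along rays, and it splits under weak limits. We conclude by the missing mass argument of Lieb and Brezis--Lieb \cite{Li83,BL83}, which was applied to linear Strichartz inequalities in \cite{FVV12}. A nonzero weak limit is provided by a known linear result, Lemma \ref{L:vanishing}. Its usual proof \cite{BV07} rests on Tao's bilinear restriction theorem \cite{Ta03}. We give an elementary proof, which we have not seen elsewhere.

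In $1D$ and $2D$ we normalize a maximizer by its nearest Gaussian, as is customary since \cite{BE91}. The implicit function theorem then gives uniqueness and \eqref{expansion} at the same time, because of the following nondegeneracy property. Let $\HHH$ be the space of $\varphi\in L^2$ that are orthogonal to $G_0$, $x_1G_0,\dots,x_NG_0$ and $|x|^2G_0$.

\begin{theo}
\label{T:ortho}
Let $N\in\{1,2\}$. There is a continuous quadratic form $Q$ on $\HHH$ such that $Q(\varphi)\geq\frac p9C_S\|\varphi\|_2^2$ and, as $\varphi\to0$ in $\HHH$,
$$
C_S\|G_0+\varphi\|_2^p-\|G+T\varphi\|_p^p=Q(\varphi)+\OOO(\|\varphi\|_2^3).
$$
\end{theo}

The coercivity of $Q$ is due to \cite{DMR}, where it is proved by the lens transform, a compactness argument, bounds on binomial sums and a numerical table. Gon\c calves and Negro \cite{GN22} extended it to all dimensions with Laguerre polynomials and spherical harmonics. The eigenvalues were studied further in \cite{DY25}, which has formulas of the kind found below for radial modes, and the exact gap is given in \cite{GNO26}. We keep the lens variables and obtain all the eigenvalues, as well as $D_1$ and $D_2$, from the single identity \eqref{gauss} for the Hermite generating function. Generating functions were used for related purposes in \cite{Go19}, and in \cite{DMR} following W.-M.~Wang.

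Section \ref{S:existence} treats existence, Section \ref{S:uniqueness} uniqueness and the expansion, and Section \ref{S:quadratic} Theorem \ref{T:ortho}. The constants are evaluated in Appendix \ref{A:constants}, and Lemma \ref{L:vanishing} is proved in Appendix \ref{A:vanishing}. Beyond textbook analysis, we assume only Theorem \ref{T:Foschi} and the linear estimates and small data theory recalled above.

\section{Existence of a maximizer}
\label{S:existence}

Here $N\geq1$ is arbitrary. We transfer the problem to the unit sphere of $L^2$ in \S\ref{SS:prelim}, establish the two properties of the functional in \S\ref{SS:two}, and conclude in \S\ref{SS:existence}.

\subsection{Preliminaries}
\label{SS:prelim}

Fix $R\geq\max(C_0,2\|T\|_{L^2\to L^p}+1)$. By the Strichartz and H\"older inequalities,
$$
\|KF(v)-KF(w)\|_p\leq C(\|v\|_p+\|w\|_p)^{p-2}\|v-w\|_p.
$$
Hence there is $\eps_0>0$ such that, for real $\eps$ with $|\eps|<\eps_0$ and for $\|f\|_2\leq2$, the map $v\mapsto Tf+\eps KF(v)$ is a $\frac12$-contraction from the ball $\|v\|_p\leq2R$ into the ball $\|v\|_p\leq R$. We always assume $|\eps|<\eps_0$, and decrease $\eps_0$ when necessary. Call the fixed point $V_\eps(f)$. The contraction property gives
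\begin{equation}
\label{stab}
\|w-V_\eps(f)\|_p\leq2\,\|w-Tf-\eps KF(w)\|_p\qquad\text{if }\|w\|_p\leq2R.
\end{equation}
Define
$$
S_\eps(f)=\|V_\eps(f)\|_p^p,\qquad m(\eps)=\sup_{\|f\|_2=1}S_\eps(f).
$$
Since $\|V_\eps(f)-Tf\|_p\leq C|\eps|$, we have
\begin{equation}
\label{close}
|S_\eps(f)-S_0(f)|\leq C|\eps|,\qquad|m(\eps)-m(0)|\leq C|\eps|.
\end{equation}
The integral defining $K$ starts at $-\infty$, so every symmetry commutes with $v\mapsto KF(v)$. Therefore
\begin{equation}
\label{invariance}
V_\eps(\Gamma f)=\Gamma V_\eps(f),\qquad S_\eps(\Gamma f)=S_\eps(f).
\end{equation}

Let $\eps=\gamma\delta^{4/N}$. By Duhamel's formula, $u=\delta v$ solves \eqref{CP} if and only if $v=Tf+\eps KF(v)$ for some $f\in L^2$. In that case $\|v(t)-Tf(t)\|_2\to0$ as $t\to-\infty$, so $\|u(0)\|_2=\delta\|f\|_2$ by conservation of mass. As $R\geq C_0$, the solutions with $\|u(0)\|_2=\delta$ are exactly the functions $\delta V_\eps(f)$ with $\|f\|_2=1$. In particular,
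\begin{equation}
\label{Im}
I(\delta)=\delta^p\,m\big(\gamma\delta^{4/N}\big).
\end{equation}

We need two linear facts. The first is a weak form of the results of \cite{MV98,CK07,BV07} and is proved in Appendix \ref{A:vanishing}.

\begin{lemma}
\label{L:vanishing}
Let $\|f_n\|_2\leq1$. If $\Gamma_nf_n\rightharpoonup0$ in $L^2$ for every sequence of symmetries $\Gamma_n$, then $\|Tf_n\|_p\to0$.
\end{lemma}

The second is the standard local compactness of the flow. We derive it from the $TT^*$ inequality: if $\|f\|_2\leq1$ and $g$ is in $L^1_tL^2_x$ or $L^{p'}_{t,x}$, then
\begin{equation}
\label{TT}
\Big|\iint Tf\,\bar g\,dx\,dt\Big|^2\leq\|T^*g\|_2^2\leq\iint\big|\langle U(t-s)g(s),g(t)\rangle\big|\,ds\,dt.
\end{equation}

\begin{claim}
\label{C:compact}
Let $\Omega=J\times B$, with $J$ a bounded interval and $B$ a ball. Then $T:L^2\to L^2(\Omega)$ and $K:L^{p'}_{t,x}\to L^2(\Omega)$ are compact.
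\end{claim}

\begin{proof}
Let $f_n\rightharpoonup0$ with $\|f_n\|_2\leq1$, and take $g=\one_\Omega Tf_n$ in \eqref{TT}. For $s\neq t$ the operator $\one_BU(t-s)\one_B$ has a bounded kernel on $B\times B$, so it is compact on $L^2$. Thus the last integrand in \eqref{TT} tends to $0$. It is bounded by $\one_{J\times J}$, so $Tf_n\to0$ in $L^2(\Omega)$.

Next cut $J$ into intervals $J_j=[t_j,t_j+\ell)$. For $t\in J_j$,
$$
Kg(t)=U(t-t_j)\,Kg(t_j)+i\int_{t_j}^tU(t-s)g(s)\,ds.
$$
The first terms define a compact operator, by the result for $T$. The second term has $L^2_x$ norm at most $C\|\one_{J_j}g\|_{p'}$. Since $p'<2$, these terms together have $L^2(\Omega)$ norm at most $C\ell^{1/2}\|g\|_{p'}$. So $K$ is a norm limit of compact operators.
\end{proof}

\subsection{Two properties of the functional}
\label{SS:two}

Fix $\beta\in(2,p)$.

\begin{lemma}[Growth]
\label{L:growth}
If $\|f\|_2\leq1$, then $S_\eps(f)\leq m(\eps)\|f\|_2^\beta$.
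\end{lemma}

\begin{proof}
Let $v=V_\eps(f)$, $1\leq\lambda\leq2$ and $\theta=\beta/p<1$. Apply \eqref{stab} to $w=\lambda v$ and the datum $\lambda f$. If $\eps_0$ is small, we get
$$
\|\lambda v-V_\eps(\lambda f)\|_p\leq2|\eps|(\lambda^{p-1}-\lambda)\|KF(v)\|_p\leq(1-\theta)(\lambda-1)\|v\|_p.
$$
Hence $\|V_\eps(\lambda f)\|_p\geq(1+\theta(\lambda-1))\|v\|_p\geq\lambda^\theta\|v\|_p$, that is, $S_\eps(\lambda f)\geq\lambda^\beta S_\eps(f)$. Finitely many such multiplications bring any $f\neq0$ to the unit sphere.
\end{proof}

\begin{lemma}[Splitting]
\label{L:split}
If $\|f_n\|_2=1$ and $f_n\rightharpoonup f$, then
$$
S_\eps(f_n)=S_\eps(f)+S_\eps(f_n-f)+o(1).
$$
\end{lemma}

\begin{proof}
Let $v=V_\eps(f)$ and $w_n=V_\eps(f_n-f)$. Recall that a bounded sequence in $L^r$, $1<r<\infty$, which tends to $0$ locally in measure also tends to $0$ weakly.

\smallskip
\noindent\emph{Step 1: $w_n\to0$ in $L^2_{\mathrm{loc}}$.} Consider the Picard iterates
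$$
w_n^0=0,\qquad w_n^{j+1}=T(f_n-f)+\eps KF(w_n^j).
$$
If $w_n^j\to0$ in $L^2_{\mathrm{loc}}$ as $n\to\infty$, then $F(w_n^j)\rightharpoonup0$ in $L^{p'}$, and Claim \ref{C:compact} gives $w_n^{j+1}\to0$ in $L^2_{\mathrm{loc}}$. So this convergence holds for every $j$. It passes to $w_n$ because $\|w_n-w_n^j\|_p\leq2^{-j}R$.

\smallskip
\noindent\emph{Step 2: the cross terms vanish.} By Step 1, $|w_n|\rightharpoonup0$ in $L^p$ and $|w_n|^{p-1}\rightharpoonup0$ in $L^{p'}$. For $a,b\in\CC$,
$$
\big||a+b|^p-|a|^p-|b|^p\big|+|F(a+b)-F(a)-F(b)|^{p'}\leq C\big(|a|^{p-1}|b|+|a||b|^{p-1}\big),
$$
as one sees from the mean value theorem, assuming by symmetry that $|b|\leq|a|$. For $a=v$ and $b=w_n$, the integral of the right side tends to $0$. The first term on the left then gives $\|v+w_n\|_p^p=\|v\|_p^p+\|w_n\|_p^p+o(1)$. The second term and \eqref{stab} give $\|v+w_n-V_\eps(f_n)\|_p\to0$.
\end{proof}

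\subsection{Compactness of maximizing sequences}
\label{SS:existence}

In view of \S\ref{SS:prelim}, the next proposition contains the existence part of Theorem \ref{T:main}. It includes the linear case $\eps=0$.

\begin{prop}
\label{P:compact}
Let $\|f_n\|_2=1$ and $S_\eps(f_n)\to m(\eps)$. There are symmetries $\Gamma_n$ such that a subsequence of $\Gamma_nf_n$ converges in $L^2$ to a maximizer for $m(\eps)$.
\end{prop}

\begin{proof}
Since $m(0)>0$, \eqref{close} gives $m(\eps)>0$ and $\liminf\|Tf_n\|_p>0$ if $\eps_0$ is small. By Lemma \ref{L:vanishing} and \eqref{invariance}, we may apply symmetries and extract a subsequence so that $f_n\rightharpoonup f\neq0$. Put $a=\|f\|_2^2\in(0,1]$. Then $\|f_n-f\|_2^2\to1-a<1$, and Lemmas \ref{L:growth} and \ref{L:split} yield
$$
m(\eps)\leq m(\eps)\big(a^{\beta/2}+(1-a)^{\beta/2}\big).
$$
As $\beta>2$, this forces $a=1$. Thus $f_n\to f$ in $L^2$, and $S_\eps(f)=m(\eps)$ by the same two lemmas.
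\end{proof}

\section{Uniqueness and estimate of the maximum}
\label{S:uniqueness}

From here to the end of Appendix \ref{A:constants}, $N\in\{1,2\}$. We deduce the following from Theorem \ref{T:ortho}.

\begin{prop}
\label{P:unique}
For small $|\eps|$, the maximizers for $m(\eps)$ form a single orbit of the symmetry group. The function $m$ is smooth near $0$, with
$$
m(0)=C_S,\qquad m'(0)=\partial_\eps S_\eps(G_0)\big|_{\eps=0}.
$$
\end{prop}

We check in Appendix \ref{A:constants} that this derivative equals $D_N$. The rest of Theorem \ref{T:main} then follows from \eqref{invariance}, \eqref{Im} and Taylor's formula.

\subsection{Choice of the maximizer}

\begin{lemma}
\label{L:slice}
Let $\|f\|_2=1$ and $d=\dist(f,\MMM)<1$. There are a symmetry $\Gamma$ and $\varphi\in\HHH$ such that
$$
\Gamma f=\frac{G_0+\varphi}{\|G_0+\varphi\|_2},\qquad\|\varphi\|_2\leq2d.
$$
\end{lemma}

\begin{proof}
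The supremum of $\re\langle f,g\rangle$ over $g\in\MMM$ is $\alpha=1-\frac{d^2}2>\frac12$. If $\re\langle f,g\rangle\geq\frac12$, then $\int|f||g|\geq\frac12$ and $\int|\hat f||\hat g|\geq\frac12$, with the unitary Fourier transform. These inequalities bound the centers and the logarithms of the widths of the Gaussians $|g|$ and $|\hat g|$. They therefore confine the parameters $(a,b)$ of $g$ to a compact subset of $\{\re a>0\}\times\CC^N$. So the supremum is attained, and after applying a symmetry to $f$ we may assume that it is attained at $G_0$.

Varying the phase of $g$ gives $\langle f,G_0\rangle=\alpha$. Thus $f=\alpha(G_0+\varphi)$ with $\varphi\perp G_0$ and $\alpha\|\varphi\|_2\leq\|f-G_0\|_2=d$. Let $P$ be a complex linear combination of $x_1,\dots,x_N$ and $|x|^2-\frac N2$. Since $PG_0\perp G_0$, the curve $s\mapsto e^{sP}G_0/\|e^{sP}G_0\|_2$ in $\MMM$ has derivative $PG_0$ at $s=0$. Hence $\re\langle\varphi,PG_0\rangle=0$. The same holds for $iP$, so $\varphi\in\HHH$.
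\end{proof}

\subsection{Proof of Proposition \ref{P:unique}}

As $p$ is $6$ or $4$, the maps $v\mapsto KF(v)$ and $v\mapsto\|v\|_p^p$ are continuous polynomials on the real Banach space $L^p_{t,x}$. At $v=V_\eps(f)$ the operator $\eps KF'(v)$ has norm at most $\frac12$, so the fixed point depends smoothly on $(\eps,f)$. We regard $\HHH$ as a real Hilbert space and define the smooth function
$$
\Phi(\eps,\varphi)=S_\eps\Big(\frac{G_0+\varphi}{\|G_0+\varphi\|_2}\Big),\qquad\varphi\in\HHH.
$$
By Theorem \ref{T:ortho}, $\Phi(0,\varphi)=C_S-Q(\varphi)+\OOO(\|\varphi\|_2^3)$. So $0$ is a critical point of $\Phi(0,\cdot)$ with invertible Hessian. By the implicit function theorem there is $r>0$ such that, for small $|\eps|$, the function $\Phi(\eps,\cdot)$ has exactly one critical point $\varphi_\eps$ with $\|\varphi_\eps\|_2<r$. Moreover $\varphi_\eps$ is smooth in $\eps$, and $\varphi_0=0$.

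If $\eps_n\to0$ and $f_n$ is a maximizer for $m(\eps_n)$, then $S_0(f_n)\to m(0)$ by \eqref{close}. Proposition \ref{P:compact} with $\eps=0$ and Theorem \ref{T:Foschi} show that $\dist(f_n,\MMM)\to0$. Hence, for small $|\eps|$, Lemma \ref{L:slice} maps every maximizer for $m(\eps)$ to some $(G_0+\varphi)/\|G_0+\varphi\|_2$ with $\varphi\in\HHH$ and $\|\varphi\|_2<r$. This $\varphi$ maximizes $\Phi(\eps,\cdot)$, so $\varphi=\varphi_\eps$. Uniqueness follows.

It also follows that $m(\eps)=\Phi(\eps,\varphi_\eps)$ is smooth. Since $\partial_\varphi\Phi(0,0)=0$, we have $m'(0)=\partial_\eps\Phi(0,0)$. \qed

\section{Coercivity of the quadratic form}
\label{S:quadratic}

We now prove Theorem \ref{T:ortho}. The Gaussian integral of \S\ref{SS:gauss} is used in \S\ref{SS:reduction} to find the generating function of $Q$. The eigenvalues are read off in \S\ref{SS:1d} and \S\ref{SS:2d}.

\subsection{Preliminaries}
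\label{SS:gauss}

\subsubsection{Hermite functions}
For $z\in\CC^N$ write $z^2=z\cdot z=\sum z_j^2$, and let
$$
e_z(x)=e^{\sqrt2z\cdot x-z^2/2}G_0(x)=e^{z^2/2}G_0(x-\sqrt2z).
$$
This is an entire $L^2$-valued function of $z$, and $\langle e_z,e_w\rangle=e^{z\cdot\bar w}$. We use the unitary coordinates $\zeta=z$ in $1D$ and $\zeta=\frac1{\sqrt2}(z_1+iz_2,z_1-iz_2)$ in $2D$. In the latter case $z^2=2\zeta_1\zeta_2$. The coordinates of $w$ are called $\omega$. Define $\psi_\alpha$ by
\begin{equation}
\label{hermite}
e_z=\sum_{\alpha\in\NN^N}\frac{\zeta^\alpha}{\sqrt{\alpha!}}\,\psi_\alpha.
\end{equation}
Comparing coefficients in $\langle e_z,e_w\rangle=e^{\zeta\cdot\bar\omega}$ shows that the $\psi_\alpha$ are orthonormal. Each $\psi_\alpha/G_0$ is a polynomial of degree at most $|\alpha|$. By counting dimensions, those with $|\alpha|\leq n$ span all polynomials of degree at most $n$. So the $\psi_\alpha$ form a Hilbert basis of $L^2$.

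The functions $\psi_2$ in $1D$ and $\psi_{1,1}$ in $2D$ are multiples of $(|x|^2-\frac N2)G_0$. Thus a basis of $\HHH$ consists of the $\psi_\alpha$ with $|\alpha|\geq3$, together with $\psi_{2,0}$ and $\psi_{0,2}$ in $2D$.

\subsubsection{Lens variables}
Put $t=\tan\tau$ and $x=y/\cos\tau$, with $|\tau|<\frac\pi2$. Then
$$
|G|^p\,dx\,dt=\pi^{-1-\frac N2}e^{-p|y|^2/2}\,dy\,d\tau.
$$
This measure has total mass $(2/p)^{N/2}=C_S$. Let $\EE$ denote the average with respect to it. Under $\EE$, the variable $\tau$ is uniform and $y$ is an independent centered Gaussian vector with covariance $\frac1p\mathrm{Id}$. We write $\EE_y$ for the average in $y$ alone.

Set $Y_\varphi=T\varphi/G$, so that $\EE|Y_\varphi|^p\leq C\|\varphi\|_2^p$. From $Te_z(t,x)=e^{z^2/2}G(t,x-\sqrt2z)$ and $1+it=e^{i\tau}/\cos\tau$ we get
$$
Y_{e_z}=\YYY(e^{-i\tau}z),\qquad\text{where }\YYY(Z)=e^{\sqrt2Z\cdot y-Z^2/2}.
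$$
Let $\mu=1-\frac2p$, which is $\frac23$ in $1D$ and $\frac12$ in $2D$. Since $\EE_ye^{b\cdot y}=e^{b^2/2p}$,
\begin{equation}
\label{gauss}
\EE_y\big[\YYY(Z)\YYY(W)\big]=\exp\Big((1-\mu)Z\cdot W-\frac\mu2(Z^2+W^2)\Big).
\end{equation}

\subsection{Reduction of the problem}
\label{SS:reduction}

First take $Z=e^{-i\tau}z$ and $W=e^{-i\tau}w$. The right side of \eqref{gauss} has the form $\exp(ce^{-2i\tau})$, whose mean in $\tau$ is $1$. Hence the identity
$$
\EE[Y_\varphi Y_\psi]=\langle\varphi,G_0\rangle\langle\psi,G_0\rangle
$$
holds for $\varphi=e_z$ and $\psi=e_w$, and by density on $L^2\times L^2$. Since $Y_{G_0}=1$, we obtain $\EE Y_\varphi=\EE Y_\varphi^2=0$ for $\varphi\in\HHH$. Now $\|G+T\varphi\|_p^p=C_S\EE|1+Y_\varphi|^p$, and
$$
|1+Y|^p=1+p\re Y+\frac{p(p-2)}4\re Y^2+\frac{p^2}4|Y|^2+\OOO(|Y|^3+|Y|^p).
$$
As $\|G_0+\varphi\|_2^2=1+\|\varphi\|_2^2$, the expansion in Theorem \ref{T:ortho} holds with
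$$
Q(\varphi)=\frac p2C_S\Big(\|\varphi\|_2^2-\frac p2\EE|Y_\varphi|^2\Big).
$$
It remains to prove that
\begin{equation}
\label{gap}
\frac p2\EE|Y_\varphi|^2\leq\frac79\|\varphi\|_2^2,\qquad\varphi\in\HHH.
\end{equation}

For this, take $Z=e^{-i\tau}z$ and $W=e^{i\tau}\bar w$ in \eqref{gauss}. The mean in $\theta$ of $\exp(Ae^{i\theta}+Be^{-i\theta})$ is $\sum_k(AB)^k/(k!)^2$, which depends only on $AB$. Therefore
\begin{equation}
\label{kernel}
\EE\big[Y_{e_z}\overline{Y_{e_w}}\big]=\frac1{2\pi}\int_0^{2\pi}\exp\big((1-\mu)\zeta\cdot\bar\omega+Ae^{i\theta}+Be^{-i\theta}\big)\,d\theta
\end{equation}
for any $A,B\in\CC$ with $AB=\mu^2z^2\bar w^2/4$. We shall see that the right side has the form $\sum_\alpha\lambda_\alpha\zeta^\alpha\bar\omega^\alpha/\alpha!$. By \eqref{hermite}, this means that
$$
\EE|Y_\varphi|^2=\sum_\alpha\lambda_\alpha|\langle\varphi,\psi_\alpha\rangle|^2.
$$

\subsection{1D case}
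\label{SS:1d}

Choose $A=B=\zeta\bar\omega/3$. The exponent in \eqref{kernel} is $\zeta\bar\omega(1+2\cos\theta)/3$, so
$$
\lambda_n=\frac1{2\pi}\int_0^{2\pi}\Big(\frac{1+2\cos\theta}3\Big)^n\,d\theta.
$$
We have $\lambda_3=\frac7{27}$. Since $|1+2\cos\theta|\leq3$, we also have $\lambda_n\leq\lambda_4=\frac{19}{81}<\frac7{27}$ for $n\geq4$. As $\frac p2=3$, this gives \eqref{gap}.

\subsection{2D case}
\label{SS:2d}

Choose $A=\zeta_1\bar\omega_1/2$ and $B=\zeta_2\bar\omega_2/2$. The exponent in \eqref{kernel} is $A(1+e^{i\theta})+B(1+e^{-i\theta})$, so
$$
\lambda_{j,l}=\frac1{2\pi}\int_0^{2\pi}\Big(\frac{1+e^{i\theta}}2\Big)^j\Big(\frac{1+e^{-i\theta}}2\Big)^l\,d\theta=2^{-j-l}\binom{j+l}j.
$$
By Pascal's rule, $\max_{j+l=n}\lambda_{j,l}$ is nonincreasing in $n$, and it equals $\frac38$ for $n=3$. Also $\lambda_{2,0}=\lambda_{0,2}=\frac14$. As $\frac p2=2$, \eqref{gap} holds even with the constant $\frac34$. Theorem \ref{T:ortho} is proved. \qed

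\appendix

\section{The constants in 1D and 2D}
\label{A:constants}

Let $h(\tau)=(1+t^2)U(-t)F(G(t))$, where $t=\tan\tau$. Its $L^2$ norm is independent of $\tau$. The derivative of $V_\eps(G_0)$ at $\eps=0$ is $KF(G)$, so
$$
m'(0)=p\re\iint KF(G)\,\overline{F(G)}\,dx\,dt=-p\im\iint_{-\frac\pi2<\sigma<\tau<\frac\pi2}\langle h(\sigma),h(\tau)\rangle\,d\sigma\,d\tau.
$$
Formula \eqref{gauss} with $W=0$ gives
$$
\langle e_z,h(\tau)\rangle=(1+t^2)\int Y_{e_z}|G|^p\,dx=\frac{C_S}\pi\,\EE_yY_{e_z}=\frac{C_S}\pi\exp\Big(-\frac\mu2e^{-2i\tau}z^2\Big).
$$
Here $\frac\mu2z^2$ is $\zeta^2/3$ in $1D$ and $\zeta_1\zeta_2/2$ in $2D$. We read off $\langle\psi_\alpha,h(\tau)\rangle$ from \eqref{hermite} and apply Parseval's identity:
$$
\langle h(\sigma),h(\tau)\rangle=\frac{C_S^2}{\pi^2}\sum_{k\geq0}b_ke^{-2ik(\tau-\sigma)},\qquad
b_k=\begin{cases}\dfrac{(2k)!}{9^k(k!)^2},&N=1,\\[2mm] 4^{-k},&N=2.\end{cases}
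$$
The series converges absolutely, and the term $k=0$ is real. For $k\geq1$,
$$
\iint_{-\frac\pi2<\sigma<\tau<\frac\pi2}\sin\big(2k(\tau-\sigma)\big)\,d\sigma\,d\tau=\int_0^\pi(\pi-\theta)\sin(2k\theta)\,d\theta=\frac\pi{2k}.
$$
Hence
$$
m'(0)=\frac{pC_S^2}{2\pi}\sum_{k\geq1}\frac{b_k}k.
$$
In $1D$, $pC_S^2=2$ and this is $D_1$. In $2D$, $pC_S^2=1$ and the sum is $\ln\frac43$, which gives $D_2$.

\section{An elementary proof of Lemma \ref{L:vanishing}}
\label{A:vanishing}

In this appendix $N\geq1$ is arbitrary, and $B$ always denotes a ball of radius $1$ in $\RR^N$. Three ideas are borrowed. Bounding time slices in $TT^*$ by an additive energy on the paraboloid comes from the work of Mockenhaupt and Tao on finite fields \cite{MT04}. That many parallelograms force many cubes of higher dimension is a principle of additive combinatorics \cite{Go01,Sh14}. The last step is Hedberg's argument \cite{He72}.

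\begin{claim}
\label{C:cubes}
Let $E_n\subset\RR^N$ be sets of uniformly bounded measure such that $\sup_B|E_n\cap B|\to0$, and let $|g_n|\leq\one_{E_n}$. Then, for $0<\kappa<\frac1{4N}$,
$$
\int_{\kappa\leq|t|\leq1}\|U(t)g_n\|_4^4\,dt\to0.
$$
\end{claim}

\begin{proof}
We omit the index $n$. The set
$$
A=\big\{(y,\sigma)\in E\times\RR:\ |\sigma-|y|^2/2|\leq\kappa\big\}
$$
has uniformly bounded measure. For $h_1,\dots,h_k\in\RR^{N+1}$, let $r_k(h_1,\dots,h_k)$ be the measure of the set of $z$ such that $z+\sum_{i\in S}h_i\in A$ for all $S\subset\{1,\dots,k\}$. Put $c_k=\int r_k$. Then $c_1=|A|^2$ and $c_{k+1}=\int r_k^2$.

At the point $(x/t,-1/t)$, the Fourier transform of $g(y)\one_A(y,\sigma)$ has modulus
$$
C\,|t|^{1+\frac N2}\,|\sin(\kappa/t)|\,|U(t)g(x)|.
$$
By Plancherel's theorem, the integral of the fourth power of the modulus of this Fourier transform is at most $Cc_2$. So the integral in the claim is at most $C_\kappa c_2$, and we must show that $c_2\to0$.

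We first show that $c_{N+1}\to0$. Consider $(z,h_1,\dots,h_{N+1})$ counted by $c_{N+1}$, and let $y_i\in\RR^N$ be the spatial part of $h_i$. For $i\neq j$, the alternating sum of $\sigma-|y|^2/2$ over the parallelogram $z$, $z+h_i$, $z+h_i+h_j$, $z+h_j$ is $-y_i\cdot y_j$. Thus $|y_i\cdot y_j|\leq4\kappa$. The $N+1$ vectors $y_j$ satisfy a linear relation $\sum a_jy_j=0$, which we normalize so that $a_i=1=\max_j|a_j|$ for some $i$. Taking the scalar product with $y_i$ gives $|y_i|^2\leq4N\kappa<1$. We integrate over the $N+2$ points $z,z+h_1,\dots,z+h_{N+1}$ of $A$ and obtain
$$
c_{N+1}\leq(N+1)\,|A|^{N+1}\cdot2\kappa\sup_B|E\cap B|\to0.
$$

Now let $k\geq2$, $\eta>0$ and $P=\{r_1>\eta\}$, so that $|P|\leq|A|^2/\eta$. In a configuration counted by $c_k$, the $k$ points $z,z+h_2,\dots,z+h_k$ lie in $A\cap(A-h_1)$. Hence $\int r_k\,dh_2\cdots dh_k\leq r_1(h_1)^k$, and the region $h_1\notin P$ contributes at most $\eta^{k-1}|A|^2$ to $c_k$. The same is true of each $h_i$. On $P^k$ we use the Cauchy--Schwarz inequality, and get
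$$
c_k\leq k\eta^{k-1}|A|^2+\big(|A|^2/\eta\big)^{k/2}c_{k+1}^{1/2}.
$$
Since $\eta$ is arbitrary, $c_{k+1}\to0$ implies $c_k\to0$. By descending induction, $c_2\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:vanishing}]
Write $u_n=Tf_n$. The hypothesis is preserved when we pass to a subsequence or apply a sequence of symmetries.

\smallskip
\noindent\emph{Step 1. Local mass.} We show that $\omega_n(t)=\sup_B\int_B|u_n(t)|^2$ tends to $0$ in $L^1(0,1)$. Among the balls with rational center, choose measurably $B_n(t)$ carrying mass at least $\omega_n(t)/2$. Apply \eqref{TT} with $g(t)=\one_{B_n(t)}u_n(t)$ for $t\in[0,1]$, and $g(t)=0$ otherwise.

Fix $s\neq t$. A Galilean transformation and a space translation move both $B_n(s)$, at time $s$, and $B_n(t)$, at time $t$, to the ball $B_0$ centered at the origin. If $\tilde u_n$ is the transformed solution, the last integrand in \eqref{TT} equals
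$$
\big|\langle\one_{B_0}U(t-s)\one_{B_0}\tilde u_n(s),\tilde u_n(t)\rangle\big|\leq1.
$$
It tends to $0$, because $\tilde u_n(s)\rightharpoonup0$ by hypothesis and $\one_{B_0}U(t-s)\one_{B_0}$ is compact. We conclude by dominated convergence.

\smallskip
\noindent\emph{Step 2. Level sets.} Fix $\eta>0$ and let $E_n(t)=\{x:|u_n(t,x)|>\eta\}$. Then $|E_n(t)|\leq\eta^{-2}$ and $|E_n(t)\cap B|\leq\eta^{-2}\omega_n(t)$. We show that $\int_0^1|E_n(t)|\,dt\to0$. Arguing along subsequences, we may assume that $\omega_n(s)\to0$ for almost every $s\in[0,1]$. With $g_n(t)=\one_{E_n(t)}u_n(t)/|u_n(t)|$ on $[0,1]$, \eqref{TT} and H\"older's inequality give
$$
\Big(\eta\int_0^1|E_n(t)|\,dt\Big)^2\leq\int_0^1\!\!\int_0^1\min\big(\eta^{-2},\,\eta^{-3/2}\|U(t-s)g_n(s)\|_4\big)\,dt\,ds.
$$
For almost every $s$, Claim \ref{C:cubes} shows that the upper limit of the inner integral is at most $2\kappa\eta^{-2}$ for all small $\kappa$, hence zero. Dominated convergence applies again.

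\smallskip
\noindent\emph{Step 3. All time intervals.} Let $H_n(t)=\|u_n(t)\|_p^{p-1}$. Choose a Strichartz pair $(q,r)$ with $r>p$ so close to $p$ that $q>p-1$. Separating $E_n(t)$ from its complement, we have
$$
\|u_n(t)\|_p\leq\eta^{1-\frac2p}+|E_n(t)|^{\frac1p-\frac1r}\|u_n(t)\|_r.
$$
The factor $\|u_n(t)\|_r$ is bounded in $L^q(0,1)$. By Step 2, the factor in front of it is uniformly bounded and tends to $0$ in measure. So their product tends to $0$ in $L^{p-1}(0,1)$. As $\eta$ is arbitrary, $\int_0^1H_n\to0$.

For an interval $J$, a scaling and a time translation turn $|J|^{-1/p}\int_JH_n$ into the corresponding integral over $[0,1]$. Since $J$ may depend on $n$, it follows that
$$
\nu_n:=\sup_J|J|^{-1/p}\int_JH_n\to0.
$$

\smallskip
\noindent\emph{Step 4. End of the proof.} Let $M$ be the Hardy--Littlewood maximal operator on $\RR$. For $\ell>0$, dyadic decompositions of $|t-s|\leq\ell$ and of $|t-s|>\ell$ give
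$$
\int|t-s|^{-\frac2p}H_n(s)\,ds\leq C\ell^{1-\frac2p}MH_n(t)+C\ell^{-\frac1p}\nu_n.
$$
For $\ell=(\nu_n/MH_n(t))^{p'}$, the right side is $C\nu_n^{2-p'}(MH_n(t))^{p'-1}$. Finally take $g=F(u_n)$ in \eqref{TT}, so that $\|g(t)\|_{p'}=H_n(t)$. By the $L^{p'}\to L^p$ bound for $U(t-s)$ and the maximal theorem,
$$
\|u_n\|_p^{2p}\leq C\iint\frac{H_n(s)H_n(t)}{|t-s|^{2/p}}\,ds\,dt\leq C\nu_n^{2-p'}\int(MH_n)^{p'}\leq C\nu_n^{2-p'}\|u_n\|_p^p.
$$
Since $p'<2$, we conclude that $\|u_n\|_p\to0$.
\end{proof}

\begin{thebibliography}{GNO26}

\bibitem[BE91]{BE91} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem[BL83]{BL83} H.~Brezis and E.~H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem[BV07]{BV07} P.~B\'egout and A.~Vargas, \emph{Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. 359 (2007), 5257--5282.

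\bibitem[Caz03]{Ca03} T.~Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem[CK07]{CK07} R.~Carles and S.~Keraani, \emph{On the role of quadratic oscillations in nonlinear Schr\"odinger equations II. The $L^2$-critical case}, Trans. Amer. Math. Soc. 359 (2007), 33--62.

\bibitem[CW90]{CW90} T.~Cazenave and F.~B. Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. 14 (1990), 807--836.

\bibitem[DMR11]{DMR} T.~Duyckaerts, F.~Merle and S.~Roudenko, \emph{Maximizers for the Strichartz norm for small solutions of mass-critical NLS}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 10 (2011), 427--476; arXiv:1007.0297.

\bibitem[DY25]{DY25} B.~Di and D.~Yan, \emph{Stability for Strichartz inequalities: existence of minimizers}, arXiv:2512.07174.

\bibitem[Fos07]{Fo07} D.~Foschi, \emph{Maximizers for the Strichartz inequality}, J. Eur. Math. Soc. 9 (2007), 739--774.

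\bibitem[FVV12]{FVV12} L.~Fanelli, L.~Vega and N.~Visciglia, \emph{Existence of maximizers for Sobolev--Strichartz inequalities}, Adv. Math. 229 (2012); arXiv:1103.4751.

\bibitem[GN22]{GN22} F.~Gon\c calves and G.~Negro, \emph{Local maximizers of adjoint Fourier restriction estimates for the cone, paraboloid and sphere}, Anal. PDE 15 (2022); arXiv:2003.11955.

\bibitem[GNO26]{GNO26} F.~Gon\c calves, G.~Negro and D.~Oliveira e Silva, \emph{Gaussians do not always maximize mixed-norm Strichartz inequalities for the Schr\"odinger equation}, arXiv:2609.11644.

\bibitem[Gon19]{Go19} F.~Gon\c calves, \emph{Orthogonal polynomials and sharp estimates for the Schr\"odinger equation}, Int. Math. Res. Not. (2019).

\bibitem[Gow01]{Go01} W.~T. Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. 11 (2001), 465--588.

\bibitem[Hed72]{He72} L.~I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

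\bibitem[HZ06]{HZ06} D.~Hundertmark and V.~Zharnitsky, \emph{On sharp Strichartz inequalities in low dimensions}, Int. Math. Res. Not. (2006), Art. ID 34080.

\bibitem[Lie83]{Li83} E.~H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem[MT04]{MT04} G.~Mockenhaupt and T.~Tao, \emph{Restriction and Kakeya phenomena for finite fields}, Duke Math. J. 121 (2004), 35--74.

\bibitem[MV98]{MV98} F.~Merle and L.~Vega, \emph{Compactness at blow-up time for $L^2$ solutions of the critical nonlinear Schr\"odinger equation in 2D}, Int. Math. Res. Not. (1998), 399--425.

\bibitem[Neg19]{Ne20} G.~Negro, \emph{A sharp Lorentz-invariant Strichartz norm expansion for the cubic wave equation in $\RR^{1+3}$}, arXiv:1903.03191.

\bibitem[Shk14]{Sh14} I.~D. Shkredov, \emph{Energies and structure of additive sets}, arXiv:1405.3132.

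\bibitem[Str77]{St77} R.~S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. 44 (1977), 705--714.

\bibitem[Tao03]{Ta03} T.~Tao, \emph{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. 13 (2003), 1359--1384.

\end{thebibliography}

\end{document}
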